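\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\title[Signatures in TQFT: convergence and divergence]{Signatures in TQFT: sharp convergence in genus two and divergence in every higher genus}
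\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_g(\frac qp)$ be the signature of the $\SU_2$-TQFT space of a closed genus $g$ surface at the root of unity $e^{i\pi q/p}$. March\'e and Masbaum proved that $\sigma_2(\frac qp)/p^2$ has a limit along the convergents of almost every real number, and asked whether the same is true of $\sigma_g(\frac qp)/p^{2g-2}$. We show that this ratio is almost surely unbounded for every $g\ge3$, with a lower bound of iterated logarithm type. The proof uses a vector valued modular form of weight $2-2g$. In genus $2$ we determine exactly the irrational numbers for which their theorem holds, and we find the optimal exponent of approximation for which it extends, almost everywhere, to arbitrary sequences of fractions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Call a reduced fraction $q/p$ \emph{odd} if $p$ and $q$ are both odd. For an odd fraction $0<q/p<1$, the $\SU_2$-TQFT at the root of unity $e^{i\pi q/p}$ attaches to the closed surface of genus $g$ a complex vector space with a Hermitian form \cite{BHMV}. We write $\sigma_g(\frac qp)$ for the signature of this form. When $q=1$ it is the Verlinde dimension, which has order $p^{3g-3}$ for $g\ge2$. For other values of $q$ there is a great deal of cancellation.

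Let $\theta=[0;a_1,a_2,\ldots]$ be irrational, with convergents $q_k/p_k$ and irrationality exponent $\mu(\theta)$. March\'e and Masbaum \cite[Theorem 4.1]{MM} proved that
\begin{equation}\label{MMlimit}
\lim_{k\to\infty}\frac{\sigma_2(q_k/p_k)}{p_k^2}=\Lambda(\theta),\qquad\text{where}\quad
\Lambda(\theta)=\frac{16}{\pi^3}\sum_{n\ge1,\ \mathrm{odd}}\frac1{n^3\sin(n\pi\theta)},
\end{equation}
as soon as $\mu(\theta)<3$, hence for almost all $\theta$. On numerical evidence they asked whether $\sigma_g(q_k/p_k)/p_k^{2g-2}$ also has a finite limit almost everywhere for $g\ge3$ \cite[Question 5.1]{MM}. They also asked whether the convergents in \eqref{MMlimit} can be replaced by other approximations \cite[Question 4.2]{MM}.

Our main result settles the first question for all closed surfaces.

\begin{TheoremA}
For every $g\ge3$ there is $c_g>0$ with the following property. For almost all $\theta\in[0,1]$, infinitely many odd convergents of $\theta$ satisfy
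$$\Big|\sigma_g\Big(\frac{q_k}{p_k}\Big)\Big|\ \ge\ p_k^{2g-2}\,\exp\Big(c_g\sqrt{\log p_k\,\log\log\log p_k}\Big).$$
\end{TheoremA}

So the growth exponent is at least the predicted $2g-2$ in every genus, but among the genera $g\ge2$ the normalized signature converges only for $g=2$. In that case we can say exactly when it does. As in \cite{MM}, we extend $\sigma_2$ to fractions of any parity by the trigonometric formula \eqref{trig} below.

\begin{TheoremB}
Let $\theta\in[0,1]$ be any irrational number.
\begin{enumerate}
\item[(i)] The sequence $\sigma_2(q_k/p_k)/p_k^2$ converges if and only if the series $\Lambda(\theta)$ converges, if and only if the series
$$\sum_{k\ge0,\ p_k\ \mathrm{odd}}(-1)^{k+q_k}\frac{a_{k+1}}{p_k^2}$$
converges. In this case \eqref{MMlimit} holds. In particular it holds if $\mu(\theta)<4$, and it fails for some $\theta$ with $\mu(\theta)=4$.
\item[(ii)] Assume $\mu(\theta)<4$ and consider all reduced fractions with $|\theta-\frac qp|\le p^{-\beta}$. If $\beta>\mu(\theta)/3$, then $\sigma_2(\frac qp)/p^2\to\Lambda(\theta)$ as $p\to\infty$ along these fractions. If $0<\beta<2/3$, then $\sigma_2(\frac qp)/p^2$ is unbounded, even along the odd ones.
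\end{enumerate}
\end{TheoremB}

As $\mu(\theta)=2$ almost everywhere, the critical exponent in (ii) is almost always $2/3$.

Section~\ref{signs} recalls how $\sigma_g$ is computed, and Section~\ref{genus2} contains the elementary proof of Theorem B. The proof of Theorem A takes the rest of the paper. In Section~\ref{topo} we read the signs which add up to $\sigma_g$ as local intersection numbers on a double cover of an open subset of $(\P^1)^{3g-3}$, built from an elliptic curve. This cover has a holomorphic volume form whose periods are modular of weight $2-2g$, which accounts for the exponent $2g-2$. The form is square integrable for $g\ge3$ and not for $g=2$. In Section~\ref{modular} we use this to find an irreducible representation of $\Gamma(2)$ shared by the periods and the signature. In Section~\ref{higher} we show that a bound on the signature would bound one of the periods near the real axis, and we contradict this by following the period along Brownian paths.

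Let us indicate the related work. Murakami \cite{Mu} proved the genus $2$ reciprocity law conjectured in \cite{MM}, and formula \eqref{trig} is his simplification of a formula of \cite{MM}. March\'e and Yoon \cite{MY} studied $\sigma_g$ along sequences tending to a rational number. They found there, under a technical condition, a leading term of order $p^{3g-3}$, which already indicates that some restriction is needed in Theorem B(ii). The criterion in Theorem B(i) is of the type introduced by Wilton \cite{Wi}.

Several ideas in the proof of Theorem A come from other settings. Our volume form is a product over the vertices of a trivalent graph. Its factors are the inverse square root of the addition polynomial of an elliptic curve, known as a multiplication kernel \cite{KO}; a similar gluing along graphs appears in \cite{BGM}. The local study of the monodromy follows the method of Clemens \cite{Cl}. That a holomorphic section forces growth of the monodromy is the principle behind the Lyapunov exponent bounds of \cite{EKMZ} and, with Brownian motion, of \cite{DD}. The iterated logarithm is modelled on Makarov's work on conformal maps \cite{Ma}.

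We do not determine the exact growth exponent for $g\ge3$ (see Question~\ref{question}), and we do not treat surfaces with marked points.

\section{The signature as a sum of signs}\label{signs}

Let $0<q/p<1$ be odd. Put $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$ and $\delta_m=\epsilon_1\cdots\epsilon_m$, with $\delta_0=1$. We use the following theorem of Deroin and March\'e \cite{DM}, in the form given in \cite[Section 2]{MM}. There is a commutative Frobenius algebra whose genus $g$ partition function is $\sigma_g(\frac qp)$. It has a basis $e_0,\ldots,e_{p-2}$ which is orthogonal for its bilinear form $\eta$, with $\eta(e_j,e_j)=(-1)^j\epsilon_{j+1}$. Moreover
$$\eta(e_je_k,e_l)=(-1)^h\,\delta_{h+1}\delta_{h-j}\delta_{h-k}\delta_{h-l}\,\delta_j\delta_k\delta_l$$
if $h=\frac{j+k+l}2$ is an integer with $\max(j,k,l)\le h\le p-2$, and $\eta(e_je_k,e_l)=0$ otherwise.

For $g\ge2$, fix a connected trivalent graph without loops having $2g-2$ vertices and $n=3g-3$ edges, for instance a cycle with every other edge doubled. Attach a variable $z_e$ to each edge. To a vertex $v$ with edges $a,b,c$ we associate the set $\A_v$ of four linear forms
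$$\alpha_0=z_a+z_b+z_c,\quad \alpha_1=\alpha_0-2z_a,\quad \alpha_2=\alpha_0-2z_b,\quad \alpha_3=\alpha_0-2z_c.$$
Let $\A$ be the disjoint union of the $\A_v$. It has $8g-8$ elements, and
\begin{equation}\label{sums}
\sum_{\alpha\in\A}\alpha(z)=4\sum_ez_e,\qquad \sum_{\alpha\in\A}\alpha(z)\alpha(z')=8\sum_ez_ez'_e.
\end{equation}
The open polytope
$$\Delta=\{t\in\R^n:\ 0<\alpha(t)<1\text{ for all }\alpha\in\A\}$$
is contained in $(0,\frac12)^n$. Call $J\in\Z^n$ \emph{admissible} if $J/2p\in\Delta$ and every $\alpha(J)$ is odd. In that case write $\alpha(J)=2m_\alpha+1$.

\begin{Lemma}\label{statesum}
One has $\displaystyle\sigma_g({\textstyle\frac qp})=\sum_{J\ \mathrm{admissible}}\ \prod_e\epsilon_{J_e}\prod_{\alpha\in\A}\delta_{m_\alpha}$.
\end{Lemma}

\begin{proof}
Compute the partition function from the pants decomposition dual to the graph, with the color $J_e-1$ on the edge $e$. At each vertex the four numbers $m_\alpha$ are $h+1$, $h-j$, $h-k$ and $h-l$. Each edge has two ends. Hence the factors $\delta_j\delta_k\delta_l$ cancel in pairs, and the product of the $(-1)^h$ cancels the product of the $(-1)^j$ coming from $\eta$.
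\end{proof}

\section{Asymptotic behavior in genus 2}\label{genus2}

This section is independent of the others, and $n$ is here a summation index. Put $\chi(x)=(\frac{\pi x}2\cot\frac{\pi x}2)^3$, so that $0\le\chi\le1$ and $\chi(x)=1+O(x^2)$ on $(0,1]$. By \cite[Corollary 3.2]{MM}, due to Murakami \cite{Mu},
\begin{equation}\label{trig}
\frac{\sigma_2(q/p)}{p^2}=\frac{16}{\pi^3}\sum_{n=1,\ \mathrm{odd}}^{p-2}\frac{\chi(n/p)}{n^3\sin(\pi nq/p)}.
\end{equation}
Let $\Lambda_N(\theta)$ be the sum of the terms of $\Lambda(\theta)$ with $n<N$. We write $\|x\|$ for the distance from $x$ to $\Z$, so that $|\sin\pi x|\ge2\|x\|$. The numbers $d_k=(-1)^k(p_k\theta-q_k)$ satisfy $p_{k+1}<1/d_k<p_{k+1}+p_k$, and $\|n\theta\|\ge d_{k-1}$ for $0<n<p_k$; see \cite{Kh}.

\begin{Lemma}\label{compare}
For every irrational $\theta$, the difference $\sigma_2(q_k/p_k)/p_k^2-\Lambda_{p_k}(\theta)$ tends to $0$. It is bounded by an absolute constant.
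\end{Lemma}

\begin{proof}
Write $q/p=q_k/p_k$ and $r_n=p\|nq/p\|$ for $0<n<p$. The $r_n$ are positive integers, and each value occurs at most twice. We have $|n\theta-nq/p|<n/p^2<1/p$ and $\|n\theta\|>1/(2p)$, so that $\|n\theta\|\ge r_n/(3p)$. Therefore
$$\frac1{n^3}\Big|\frac{\chi(n/p)}{\sin(\pi nq/p)}-\frac1{\sin(\pi n\theta)}\Big|\le\frac C{p\,n\,r_n}+\frac C{n^2r_n^2}$$
with $C$ absolute. By the Cauchy--Schwarz inequality the first terms add up to $O(1/p)$. The second term is at most $C/n^2$, and it tends to $0$ for fixed $n$ because $r_n/p\to\|n\theta\|>0$. We conclude by dominated convergence. The term $n=p-1$, which is missing from \eqref{trig} when $p$ is even, contributes $O(p^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Call $n$ \emph{resonant} if $\|n\theta\|<1/(2n)$. The other terms of $\Lambda(\theta)$ are $O(n^{-2})$. By Legendre's criterion, the resonant integers are the $n=mp_j$ with $m^2<1/(2p_jd_j)$, and then $\|n\theta\|=md_j$. Those attached to a given $j$ lie in $[p_j,p_{j+1})$. They occur in $\Lambda(\theta)$ only if $m$ and $p_j$ are odd, in which case
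$$\sin(\pi mp_j\theta)=(-1)^{j+q_j}\sin(\pi md_j).$$
So the resonant terms in $[p_j,p_{j+1})$ all have the same sign. It follows that the series $\Lambda(\theta)$ converges if and only if the sequence $\Lambda_{p_k}(\theta)$ does. With Lemma~\ref{compare}, this gives the first equivalence and the value of the limit.

Now use $1/\sin x=1/x+O(1)$ on $(0,\frac\pi2]$, together with $\sum_{m\ \mathrm{odd}}m^{-4}=\pi^4/96$ and $\sum_{m^2\ge X}m^{-4}=O(1/X)$. For odd $p_j$, the resonant terms in $[p_j,p_{j+1})$ add up to
$$\frac{(-1)^{j+q_j}}{6p_j^3d_j}+O(p_j^{-2})=(-1)^{j+q_j}\frac{a_{j+1}}{6p_j^2}+O(p_j^{-2}).$$
As $\sum p_j^{-2}$ is bounded by an absolute constant, we get
\begin{equation}\label{wilton}
\frac{\sigma_2(q_k/p_k)}{p_k^2}=\frac16\sum_{j<k,\ p_j\ \mathrm{odd}}(-1)^{j+q_j}\frac{a_{j+1}}{p_j^2}+E_k,
\end{equation}
where $E_k$ converges and is bounded by an absolute constant. This is the second equivalence. If $\mu(\theta)<4$ then $a_{j+1}=O(p_j^{2-\epsilon})$ for some $\epsilon>0$, so both series converge absolutely. If $a_{j+1}=p_j^2$ for all $j$, then $\mu(\theta)=4$ and both diverge, because $p_j$ is odd infinitely often.
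\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Suppose $\mu(\theta)<\mu<3\beta$, and choose $c>0$ with $\|n\theta\|\ge cn^{1-\mu}$ for all $n\ge1$. Put $N=(cp^\beta/2)^{1/\mu}$. For $n\le N$ we have $\|nq/p\|\ge\frac12\|n\theta\|$. Since $\Lambda(\theta)$ converges absolutely, the part $n\le N$ of \eqref{trig} tends to $\Lambda(\theta)$ by dominated convergence. The remaining part is
$$O\Big(N^{-3}\sum_{0<n<p}\|nq/p\|^{-1}\Big)=O(p^{1-3\beta/\mu}\log p),$$
which tends to $0$.

Suppose now $\beta<2/3$. Take a large $k$ with $p_k$ odd, and an integer $a=p_k^2\log p_k+O(1)$. If $q_k$ is odd, let $q/p=[0;a_1,\ldots,a_k,a,2]$. If $q_k$ is even, let $q/p=[0;a_1,\ldots,a_k,a]$, with the parity of $a$ chosen to make $p$ odd. In both cases $q/p$ is odd and $p\le5ap_k$, so that $|\theta-q/p|\le p_k^{-2}\le p^{-\beta}$. Apply \eqref{wilton} to an irrational number whose expansion begins with that of $q/p$. It gives $|\sigma_2(q/p)|/p^2=\frac16\log p_k+O(1)$.
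\end{proof}

\section{A topological formula for the signature}\label{topo}

We return to the notation of Section~\ref{signs}, and we put $\kappa=2g-2$. The classical identities on theta and elliptic functions used below can be found in \cite[Chapters XX and XXI]{WW}.

\subsection{A double cover and its volume form}

Let $\T=\R^2/\Z^2$. The quotient $P=\T/\pm1$ is a sphere with four \emph{corners}, the images of the points of order at most $2$. Write points of $\T^n$ as $(s,t)$ with $s,t\in\R^n$, and let $\tilde U\subset\T^n$ be the set where $(\alpha(s),\alpha(t))\notin\Z^2$ for all $\alpha\in\A$. Changing the sign of one variable permutes the forms up to sign, so $\tilde U$ is the preimage of an open set $U\subset P^n$. Let $B\subset U$ be the set of points with at least one coordinate at a corner. The group $\SL_2(\Z)$ acts on the column vectors $(s_e,t_e)$, hence on the pair $(U,B)$.

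A point $\tau$ of the upper half-plane $\H$ gives complex coordinates $z_e=t_e\tau-s_e$. The functions $x_e=\wp(z_e)$, for the lattice $\Z+\tau\Z$, identify $\H\times P^n$ with $\H\times(\P^1)^n$. Let
$$\vartheta(z)=-i\sum_{m\in\Z}(-1)^me^{i\pi(m+1/2)^2\tau+i\pi(2m+1)z},\qquad Z=\vartheta'/\vartheta.$$
To a vertex $v$ with edges $a,b,c$ we attach the function on $\T^n$
\begin{equation}\label{kernel}
K_v=Z(\alpha_1)+Z(\alpha_2)+Z(\alpha_3)-Z(\alpha_0)=\frac{\vartheta'(0)\,\vartheta(2z_a)\vartheta(2z_b)\vartheta(2z_c)}{\vartheta(\alpha_0)\vartheta(\alpha_1)\vartheta(\alpha_2)\vartheta(\alpha_3)}.
\end{equation}
The second equality is the classical addition formula, as $\alpha_0=\alpha_1+\alpha_2+\alpha_3$. Consider
$$\Theta_\tau=\prod_vK_v\ (dz_1\wedge\cdots\wedge dz_n)^{\otimes2}=\vartheta'(0)^\kappa\,\frac{\big(\bigwedge_e\vartheta(2z_e)\,dz_e\big)^{\otimes2}}{\prod_\alpha\vartheta(\alpha(z))}.$$
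It is invariant under sign changes of the variables. Near any point, corners included, $\vartheta(2z)\,dz$ is a unit times the differential of a local coordinate of $P$. So $\Theta_\tau$ is a holomorphic section without zeros of the square of the canonical bundle of $U$.

The square roots of $\Theta_\tau$ form an unramified double cover of $\H\times U$. As $\H$ is contractible, this cover is $\H\times Y$ for a double cover $Y\to U$. For each $\tau$, the space $Y$ is a complex manifold with a tautological holomorphic $n$-form $\Omega_\tau$, whose square is $\Theta_\tau$. Since $\wp'(z)=-\vartheta'(0)^3\vartheta(2z)/\vartheta(z)^4$, the section $\Theta_\tau$ is a constant multiple of $(dx_1\wedge\cdots\wedge dx_n)^{\otimes2}/\Phi$, where
$$\Phi=\prod_{\alpha\in\A}\vartheta(\alpha(z))\Big/\prod_e\vartheta(z_e)^8.$$
Over $U\setminus B$ we may therefore view $Y$ as the set of square roots of the function $\Phi$.

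Let $\cL$ be the complex rank one local system on $U$ defined by $Y$. Its (co)homology is the part of the (co)homology of $Y$ on which the deck transformation acts by $-1$. The class $[\Omega_\tau]$ lies in the finite dimensional space $H^n(U;\cL)$. It depends holomorphically on $\tau$, because a compact cycle can be kept fixed in $(\P^1)^n$ when $\tau$ varies slightly.

A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, acting diagonally on $\H\times U$, divides each $z_e$ by $c\tau+d$. It multiplies each $K_v$ by $c\tau+d$, since $Z$ may be replaced in \eqref{kernel} by the Weierstrass zeta function. Thus $\gamma^*\Theta_{\gamma\tau}=(c\tau+d)^{-2\kappa}\Theta_\tau$, and $\gamma$ has a unique lift to $Y$ such that $\gamma^*\Omega_{\gamma\tau}=(c\tau+d)^{-\kappa}\Omega_\tau$. These lifts form an action of $\SL_2(\Z)/\pm1$. We let $\gamma$ act on cohomology by $(\gamma^{-1})^*$, so that the pairing $\langle\cdot,\cdot\rangle$ of homology with cohomology is invariant. Then
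\begin{equation}\label{weight}
[\Omega_{\gamma\tau}]=(c\tau+d)^{-\kappa}\,\gamma[\Omega_\tau].
\end{equation}

\subsection{Two cycles}\label{cycles}

For a reduced fraction $r=q/p$, let $W_r$ be the image of $\Delta$ in $P^n$ under $t\mapsto(qt,pt)$. This map embeds $\Delta$ in $U\setminus B$ and sends the boundary of $\Delta$ outside $U$. So $W_r$ is a contractible submanifold, closed in $U$ and disjoint from $B$. An orientation and a lift to $Y$ give a Poincar\'e dual class
$$w_r\in H^n(U,B;\cL).$$
It is defined up to sign, and $\gamma w_r=\pm w_{\gamma r}$.

To define the second cycle, take $\tau=i$ and put $\phi(x+it)=e^{2\pi ixt}\vartheta(x+it)$. The formulas for translating $\vartheta$ by half-periods give, for $m\in\Z$:
\begin{enumerate}
\item[(a)] $\phi$ is real on the line $\im z=m$, and it takes its values in $(-1)^mi\,\R_{>0}$ on the line $\im z=m+\frac12$;
\item[(b)] $\vartheta$ is real and nonzero on the line $\re z=m+\frac12$.
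\end{enumerate}
By \eqref{sums} we have $\Phi=\prod_\alpha\phi(\alpha(z))/\prod_e\phi(z_e)^8$.

For each $\iota\in\{0,1\}^n$ such that all $\alpha(\iota)$ are odd, consider the cube
$$Q_\iota=\{(s,\iota/2):\ s\in[0,{\textstyle\frac12}]^n\}\subset U,$$
oriented by the coordinates $s$. Its boundary lies in $B$. By (a) and \eqref{sums}, $\Phi$ is positive on its interior. We lift $Q_\iota$ to $Y$ by the positive square root of $\Phi$, and we set
$$u=\sum_\iota(-1)^{\iota_1+\cdots+\iota_n}[Q_\iota]\in H_n(U,B;\cL).$$

\begin{Proposition}\label{intersection}
For every odd fraction $0<r<1$ one has $\langle u,w_r\rangle=\pm\sigma_g(r)$.
\end{Proposition}

\begin{proof}
The point of $W_r$ with parameter $t$ lies on $Q_\iota$ exactly when $t=J/2p$ with $J\equiv\iota$ modulo $2$. So the intersection points are indexed by the admissible $J$. In the factor $e$, lift such a point to $(J_eq/2p,J_e/2)\in\R^2$. There $W_r$ is directed by $(q,p)$ and $Q_\iota$ is directed by $(\epsilon_{J_e},0)$. The intersection is therefore transverse, with sign $\prod_e\epsilon_{J_e}$ up to a factor independent of $J$.

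It remains to compare the two lifts to $Y$. Let $\psi$ be a continuous square root of the function $y\mapsto\phi(y(pi-q))$ on $(0,1)$. We may lift $W_r$ by
$$\sqrt\Phi=\prod_\alpha\psi(\alpha(t))\Big/\prod_e\phi(z_e)^4,\qquad z=t\,(pi-q).$$
For $0<m<p$, consider the segment of the ray $\R_{>0}(pi-q)$ between the heights $m-\frac12$ and $m+\frac12$. It crosses the height $m$ at real part $-mq/p$, between two consecutive zeros of $\phi$. Slide it to the vertical segment of real part $x_0=-\lfloor mq/p\rfloor-\frac12$, keeping its ends at the same heights and avoiding the zeros. By (a) the variation of $\arg\phi$ along it does not change, and by (b) it equals $2\pi x_0$. So the phase of $\psi$ is multiplied along this segment by $e^{i\pi x_0}=-i\epsilon_m$. Hence $\psi(\frac{2m+1}{2p})$ has phase $(-i)^m\delta_m$, up to a factor independent of $m$.

At $t=J/2p$ we have $\phi(z_e)^4>0$ by (a), and $\sum_\alpha m_\alpha=2\sum_eJ_e-(4g-4)$ by \eqref{sums}. The sign of $\sqrt\Phi$ at this point is thus $(-1)^{\sum J_e}\prod_\alpha\delta_{m_\alpha}$, again up to a factor independent of $J$. The factor $(-1)^{\sum J_e}$ cancels the coefficient of $Q_\iota$ in $u$, and we obtain the sum of Lemma~\ref{statesum}.
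\end{proof}

\section{Modularity properties}\label{modular}

Let $\Gamma=\Gamma(2)$ be the principal congruence subgroup of level $2$. The odd fractions form the $\Gamma$-orbit of $1$. Our aim is to connect $u$ and the $w_r$ with the classes $[\Omega_\tau]$. The link is a Jordan block of maximal size for a parabolic element.

\subsection{The action of a parabolic element}

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{Proposition}\label{parabolic}
There are an even integer $M>0$ and a class $u_\infty\in H_n(U;\cL)$ such that, on both $H_n(U;\cL)$ and $H_n(U,B;\cL)$, the operator $N=T^M-1$ satisfies $N^{n+1}=0$ and the image of $N^n$ consists of multiples of $u_\infty$.
\end{Proposition}

\begin{proof}
Let $\Pi=[0,\frac12]^n$. The space $P^n$ is the quotient of $(\R/\Z)^n\times\Pi$ by the relations $s_e\sim-s_e$ for $t_e\in\{0,\frac12\}$, and $T(s,t)=(s+t,t)$. For an open set $O\subset\Pi$, let $U_O$ be the part of $U$ where $t\in O$. Let $\mathcal C(O)$ be the chain complex of $U_O$ with coefficients in $\cL$, either absolute or relative to $B\cap U_O$.

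\emph{Step 1: localization.} The hyperplanes $\alpha(t)\in\Z$ and the faces of $\Pi$ cut $\Pi$ into relatively open rational cells. Pick a rational point $b_R$ in each cell $R$ and form the corresponding barycentric subdivision. Let $O_R$ be the open star of $b_R$, and let $O_j$ be the union of the $O_R$ with $\dim R=j$. This union is disjoint, the sets $O_0,\ldots,O_n$ cover $\Pi$, and $O_n$ is the union of the $n$-cells. Any of our hyperplanes or faces which meets $O_R$ contains $b_R$.

Choose $M$ even with all $Mb_R\in\Z^n$. By the last observation, the maps
$$(s,t)\mapsto(s+yM(t-b_R),t),\qquad 0\le y\le1,$$
are well defined on $U_{O_R}$ and preserve both $U_{O_R}$ and $B$. They form an isotopy from the identity to $T^M$ which does not move $t$. The lifted isotopy of $Y$ ends at $T^M$ up to deck transformations, and these disappear if we double $M$. Hence $N$ acts by zero on the homology of $\mathcal C(O_j)/\mathcal C(O)$ for every open set $O\subset O_j$.

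Filter $\mathcal C(\Pi)$ by the subcomplexes $\mathcal C(O_j\cup\cdots\cup O_n)$. By excision, $N$ acts by zero on the homology of each of the $n+1$ graded pieces. So $N^{n+1}=0$, and $N^n=0$ on the homology of $\mathcal C(\Pi)/\mathcal C(O_n)$. The image of $N^n$ therefore comes from $H_n(U_{O_n};\cL)$. This group is spanned by those tori $\T_R=(\R/\Z)^n\times\{b_R\}$, with $\dim R=n$, on which $\cL$ is trivial.

\emph{Step 2: the tori on which $\cL$ is trivial.} Let $t=b_R$. Call a vertex $v$ \emph{good} if $0<\alpha(t)<1$ for all $\alpha\in\A_v$, and \emph{bad} otherwise. As $t\in(0,\frac12)^n$, at a bad vertex exactly one of the inequalities $\alpha_0(t)>1$, $\alpha_1(t)<0$, $\alpha_2(t)<0$, $\alpha_3(t)<0$ holds. Thus $\nu_v=\sum_{\alpha\in\A_v}\lfloor\alpha(t)\rfloor$ is $0$ if $v$ is good and $\pm1$ if $v$ is bad.

Take $\tau=i$. By (a) of Section~\ref{cycles}, $\arg\vartheta$ varies by $-\pi(2\lfloor y\rfloor+1)$ along a horizontal segment of length $1$ at a height $y\notin\Z$. Let $e$ be an edge with ends $v$ and $v'$. The coefficients of $z_e$ in the eight forms at $v$ and $v'$ are $\pm1$ and add up to $4$. It follows that the winding number of $\Phi$ along the circle $e$ of $\T_R$ is congruent to $\nu_v+\nu_{v'}$ modulo $2$. The graph being connected, $\cL$ is trivial on $\T_R$ if and only if all vertices are good or all are bad. In the first case $R=\Delta$, and we set $u_\infty=[\T_\Delta]$.

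\emph{Step 3: if all vertices are bad, then $[\T_R]=0$.} The inequality which holds at a bad vertex $v$ can be written
\begin{equation}\label{bad}
\sum_{e\ni v}|t_e-c_{v,e}|<\tfrac12,
\end{equation}
where $c_{v,e}\in\{0,\frac12\}$ and an odd number of the three $c_{v,e}$ equal $\frac12$. The forms of $\A_v$ take values in $\frac12+\Z$ at $(c_{v,e})_e$, so \eqref{bad} implies that none of them is an integer at $t$.

If $c_{v,e}\ne c_{v',e}$ for every edge $e$ with ends $v,v'$, then summing \eqref{bad} over $v$ gives $3g-3<2g-2$. So some edge $e$ has the same value $c$ at both ends. Move $t_e$ linearly to $c$, leaving the other coordinates of $t$ fixed. All the inequalities \eqref{bad} persist, so the torus stays in $U$. Its circle $e$ sweeps out a closed disc in the sphere $P$. Thus $\T_R$ bounds in $U$ the product of a disc and an $(n-1)$-torus. The system $\cL$ is trivial on this product, because it is trivial on the boundary. Hence $[\T_R]=0$.
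\end{proof}

\subsection{A modular form of weight $2-2g$}

From now on $g\ge3$. Let $S\subset H^n(U;\cL)$ be the span of the classes $[\Omega_\tau]$ for $\tau\in\H$. By \eqref{weight} it is stable under $\SL_2(\Z)$. We fix norms on all the finite dimensional spaces involved.

\begin{Lemma}\label{estimates}
The form $\Omega_\tau$ has the following properties.
\begin{enumerate}
\item[(i)] $\|[\Omega_\tau]\|\le C|\tau|^{4g-4}$ for $\im\tau\ge\frac19$.
\item[(ii)] $\int_Y|\Omega_\tau\wedge\overline{\Omega_\tau}|<\infty$ for all $\tau\in\H$.
\item[(iii)] $\liminf_{y\to\infty}y^{-n}\int_Y|\Omega_{iy}\wedge\overline{\Omega_{iy}}|>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $Z(z+1)=Z(z)$, $Z(z+\tau)=Z(z)-2\pi i$, and
\begin{equation}\label{Zseries}
Z(z)=\pi\cot\pi z+4\pi\sum_{m\ge1}\frac{e^{2\pi im\tau}}{1-e^{2\pi im\tau}}\sin2\pi mz\qquad(|\im z|<\im\tau).
\end{equation}
Assume $\im\tau\ge\frac19$. The series is then uniformly bounded for $|\im z|\le\frac12\im\tau$, and $|s|+|t|\le C|\tau|\,|t\tau-s|$ for all real $s,t$. Let $\rho_\alpha$ be the distance from $(\alpha(s),\alpha(t))$ to $\Z^2$. The first expression in \eqref{kernel} gives
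\begin{equation}\label{Kbound}
|K_v|\le C|\tau|\sum_{\alpha\in\A_v}\rho_\alpha^{-1}.
\end{equation}

(i) The space $Y$ is the quotient of $\tilde Y=Y\times_U\tilde U$ by a finite group, so its cohomology injects into that of $\tilde Y$. It is enough to bound the integrals of $\Omega_\tau$ over finitely many fixed smooth compact cycles of $\tilde Y$. On them $K_v=O(|\tau|)$ and $dz_e=\tau dt_e-ds_e$, which gives the exponent $(g-1)+n$.

(ii) By modularity we may assume $\im\tau\ge\frac19$. The integral is a constant times $(\im\tau)^n\int_{\T^n}\prod_v|K_v|$. By \eqref{Kbound} it suffices to show that $\prod_v\rho_{\alpha_v}^{-1}$ is integrable for each choice of forms $\alpha_v\in\A_v$. In a linear relation $\sum c_v\alpha_v=0$, adjacent vertices have the same $|c_v|$. So any $\kappa-1$ of these $\kappa$ forms are independent. They define a surjective homomorphism $\T^n\to\T^{\kappa-1}$, which preserves Haar measure. A geometric mean is at most a sum, so
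$$\prod_v\rho_{\alpha_v}^{-1}\le\sum_{v'}\prod_{v\ne v'}\rho_{\alpha_v}^{-\kappa/(\kappa-1)}.$$
Each term on the right is integrable, because $\kappa/(\kappa-1)<2$ for $g\ge3$.

(iii) For $t\in\Delta$ and any $s$, formula \eqref{Zseries} shows that $K_v\to-2\pi i$ as $\tau=iy\to i\infty$. Apply Fatou's lemma.
\end{proof}

\begin{Remark}{\em Part (ii) is the only place where $g\ge3$ is needed. For $g=2$ the two vertices carry the same function $K_v$, and $\Omega_\tau$ has simple poles.}\end{Remark}

\begin{Proposition}\label{semisimple}
The $\Gamma$-module $S$ is semisimple, and $N^n$ is not zero on $S$.
\end{Proposition}

\begin{proof}
The Legendre family identifies $\Gamma\backslash(\H\times U)$ with the complement of an algebraic hypersurface in $(\P^1\setminus\{0,1,\infty\})\times(\P^1)^n$. Its unramified double cover $\Gamma\backslash(\H\times Y)$ is therefore a smooth quasi-projective variety. Choose a smooth projective compactification of it to which the projection to $\P^1$ extends. Outside a finite subset of $\P^1$, this projection is smooth and its fibre $\bar Y$ contains $Y$ as a dense open set.

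By Deligne's theorem \cite[Th\'eor\`eme 4.2.6]{De}, the monodromy of a smooth projective family over a smooth algebraic base is semisimple. This applies to $H^n(\bar Y)$. The restriction map $H^n(\bar Y)\to H^n(Y)$ commutes with the monodromy, which acts on $H^n(Y)$ through a surjection onto $\Gamma/\pm1$. So the image of this map is a semisimple $\Gamma$-module. The same is then true of its submodule
$$H_!=\text{image of }H^n_c(Y)\to H^n(Y).$$
The cup product induces on $H_!$ a $\Gamma$-invariant bilinear form $I$.

A square integrable holomorphic $n$-form on $Y$ extends holomorphically to $\bar Y$. Its class vanishes on $\bar Y\setminus Y$, which has complex dimension less than $n$, so it comes from $H^n(\bar Y,\bar Y\setminus Y)=H^n_c(Y)$. By Lemma~\ref{estimates}(ii), for $\tau$ outside a discrete set we thus have $[\Omega_\tau]\in H_!$ and
$$I\big([\Omega_\tau],\overline{[\Omega_\tau]}\big)=\int_Y\Omega_\tau\wedge\overline{\Omega_\tau}.$$
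By continuity $S\subset H_!$, and so $S$ is semisimple.

By Proposition~\ref{parabolic} and duality, we can write $T^M=e^{ML}$ on $H^n(U;\cL)$ with $L$ real and $L^{n+1}=0$. Then $N^n=M^nL^n$. The holomorphic map $a(\tau)=e^{-\tau L}[\Omega_\tau]$ has values in $S$ and period $M$. It has polynomial growth by Lemma~\ref{estimates}(i), so it is bounded as $\im\tau\to\infty$. As $L$ is skew for $I$,
$$\int_Y\Omega_{iy}\wedge\overline{\Omega_{iy}}=I\big(e^{2iyL}a(iy),\overline{a(iy)}\big).$$
If $L^n$ vanished on $S$, this would be $O(y^{n-1})$, contrary to Lemma~\ref{estimates}(iii).
\end{proof}

Let $\mathcal W\subset H^n(U;\cL)$ be the span of the images of the $w_r$ for $r$ odd. It is stable under $\Gamma$. We keep the same letter for a class and for its image under $H^n(U,B;\cL)\to H^n(U;\cL)$ or $H_n(U;\cL)\to H_n(U,B;\cL)$.

\begin{Corollary}\label{link}
There are an irreducible $\Gamma$-submodule $V\subset S\cap\mathcal W$ of dimension at least $n+1$, and a class $u_0\in H_n(U;\cL)$ with $\langle u_0,V\rangle\ne0$, such that in $H_n(U,B;\cL)$ the class $u_0$ belongs to the span of $\Gamma u$.
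\end{Corollary}

\begin{proof}
Let $T_0=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $N_0=T_0^M-1$. The matrix $T_0$ is conjugate to $T^{-1}$ in $\SL_2(\Z)$, and $(T^{-M}-1)^n=(-1)^nN^n$. So Propositions~\ref{parabolic} and~\ref{semisimple} hold for $N_0$, with a translate $u_0$ of $u_\infty$. For the same reason, the adjoint of $N_0^n$ is $(-1)^nN_0^n$.

By Proposition~\ref{intersection}, for $m\ge1$,
$$\sum_{j=0}^n\binom mj\langle u,N_0^jw_1\rangle=\langle u,T_0^{Mm}w_1\rangle=\pm\sigma_g\Big(\frac1{1+Mm}\Big).$$
For $q=1$ all signs in Lemma~\ref{statesum} are positive, so the right hand side has exact order $m^n$. Hence $\langle N_0^nu,w_1\rangle\ne0$. This shows that $N_0^nu$ is a nonzero multiple of $u_0$, which is the last assertion, and that $\langle u_0,w_1\rangle\ne0$.

By duality, $N_0^n$ acts on $H^n(U;\cL)$ as $w\mapsto\langle u_0,w\rangle v_0$ for some vector $v_0$. By Proposition~\ref{semisimple} there is an irreducible summand $V$ of $S$ on which $N_0^n\ne0$. Then $\dim V\ge n+1$, $\langle u_0,V\rangle\ne0$, and $v_0$ is a nonzero element of $V$. Finally $N_0^nw_1$ is a nonzero multiple of $v_0$. So $v_0\in\mathcal W$, and $V\subset\mathcal W$ by irreducibility.
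\end{proof}

Fix a $\Gamma$-equivariant projection $\mathrm{pr}:S\to V$. For $\xi\in V^*$ define a holomorphic function on $\H$ by $f_\xi(\tau)=\langle\xi,\mathrm{pr}[\Omega_\tau]\rangle$. The map $\xi\mapsto f_\xi$ is injective, and \eqref{weight} gives
\begin{equation}\label{fweight}
f_\xi(\gamma\tau)=(c\tau+d)^{-\kappa}f_{\gamma^{-1}\xi}(\tau)\qquad(\gamma\in\Gamma).
\end{equation}
We write $f$ for the nonzero function $f_{u_0}$.

\begin{Lemma}\label{notpoly}
If $\xi\ne0$, then $f_\xi$ is not a polynomial of degree at most $\kappa$.
\end{Lemma}

\begin{proof}
By \eqref{fweight}, the $\xi$ for which $f_\xi$ is such a polynomial form a submodule of $V^*$. Its dimension is at most $\kappa+1<n+1$, so it is zero.
\end{proof}

\section{Asymptotic behavior in higher genus}\label{higher}

Put $\ell(t)=\sqrt{t\log\log t}$ for $t\ge16$, and $\ell(t)=\ell(16)$ for $t\le16$. We measure the growth of $f$ at $\theta\in\R$ by
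$$G(\theta)=\limsup_{y\to0,\ |x-\theta|\le y}\ \frac{\log|f(x+iy)|}{\ell(\log(1/y))}.$$
Theorem A follows from two opposite bounds on $G$.

\begin{Proposition}\label{upper}
Let $c>0$ and $\Psi(x)=x^\kappa e^{c\,\ell(\log x)}$. Assume that, for a set of $\theta\in[0,1]$ of positive measure, $\sigma_g(q_k/p_k)=O(\Psi(p_k))$ along the odd convergents. Then $G\le c$ almost everywhere on $[0,1]$.
\end{Proposition}

\begin{Proposition}\label{lower}
There is $c_*>0$ such that $G\ge c_*$ almost everywhere.
\end{Proposition}

\begin{proof}[Proof of Theorem A]
Take $0<c_g<c_*$. By the two propositions, with $c=c_g$, the ratio $\sigma_g(q_k/p_k)/\Psi(p_k)$ is unbounded along the odd convergents of almost every $\theta$.
\end{proof}

\subsection{From the signature to the modular form}

For the next lemma, $\Psi$ may be any positive nondecreasing function with $\Psi(2x)=O(\Psi(x))$. For a subspace $E\subset H_n(U,B;\cL)$, let $A(E)$ be the Borel set of irrational $\theta\in\R$ such that, for all $\xi\in E$,
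$$\langle\xi,w_{q_k/p_k}\rangle=O(\Psi(p_k))\quad\text{along the odd convergents of }\theta.$$

\begin{Lemma}\label{zeroone}
If $A(\C u)$ has positive measure, then $A(\operatorname{span}\Gamma u)$ has full measure.
\end{Lemma}

\begin{proof}
Let $\gamma\in\Gamma$. Up to finitely many terms, the convergents of $\gamma\theta$ are the images of those of $\theta$; see \cite[proof of Theorem 175]{HW}. Parities are preserved, and denominators change by a factor bounded above and below. Hence $\gamma A(E)=A(\gamma E)$. Clearly also $A(E)\cap A(E')=A(E+E')$.

Choose $E$ of maximal dimension among the subspaces for which $A(E)$ has positive measure. Then $A(\gamma E)\cap A(\gamma'E)$ is null whenever $\gamma E\ne\gamma'E$. By Hopf's theorem \cite{Ho}, the lattice $\Gamma$ acts ergodically on $\P^1(\R)\times\P^1(\R)$. So the union of the sets $A(\gamma E)\times A(\gamma E)$ has full measure. If $\gamma'E\ne E$, the set $A(E)\times A(\gamma'E)$ would have positive measure and meet this union in a null set. Therefore $E$ is $\Gamma$-invariant and $A(E)$ has full measure. Now $A(E+\C u)$ has positive measure, so $u\in E$ by maximality.
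\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
By Proposition~\ref{intersection}, Lemma~\ref{zeroone} and Corollary~\ref{link}, the set $A(\C u_0)$ has full measure. For an integer $m$, let $A_m$ be the set of irrational numbers in $[0,1]$ all of whose odd convergents $q/p$ satisfy $|\langle u_0,w_{q/p}\rangle|\le m\Psi(p)$. Almost every $\theta\in[0,1]$ is a density point of some $A_m$. Almost every $\theta$ also satisfies $a_{k+1}\le k^2$ for large $k$, see \cite{Kh}. Fix a $\theta$ with both properties, and put
$$\gamma_k=\begin{pmatrix}q_k&\pm q_{k-1}\\p_k&\pm p_{k-1}\end{pmatrix}\in\SL_2(\Z),\qquad \pm=(-1)^{k-1}.$$
Write $\gamma_k=\gamma'_k\gamma''_k$, with $\gamma'_k\in\Gamma$ and $\gamma''_k$ in a fixed finite set of coset representatives. We claim that for large $k$
\begin{equation}\label{vector}
|\langle u_0,\gamma'_kw\rangle|\le C\,\Psi(p_k)\,\|w\|\qquad\text{for all }w\in\mathcal W.
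\end{equation}

We may restrict to those $k$ for which the sign $\pm$ and the matrix $\gamma''=\gamma''_k$ are fixed. The $w_r$ with $r$ odd in any given open arc of $\P^1(\R)$ span $\mathcal W$. Indeed, a finite spanning family can be moved into the arc by a power of a suitable parabolic element of $\Gamma$, and it still spans. So there is a finite set of rational numbers $r>1$ such that the fractions $\gamma''(\pm r)$ are odd and their classes span $\mathcal W$.

Fix such an $r$. The interval $I_k=\{\gamma_k(\pm x):x>1\}$ contains $\theta$ and has length at most $p_k^{-2}$. The odd fraction $\gamma_k(\pm r)=[0;a_1,\ldots,a_k,r]$ is a convergent of $\gamma_k(\pm x)$ for all irrational $x$ in an interval depending only on $r$. The derivative of $x\mapsto\gamma_k(\pm x)$ has modulus $(p_kx+p_{k-1})^{-2}$, so these points fill a proportion of $I_k$ which is bounded below. For large $k$, one of them lies in $A_m$. As $\gamma_k(\pm r)$ has denominator $O(p_k)$, we obtain \eqref{vector} for $w=w_{\gamma''(\pm r)}$. The claim follows.

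Now let $\tau=x+iy$ with $|x-\theta|\le y$ and $y$ small. Choose $k$ with $p_{k+1}^{-2}<y\le p_k^{-2}$. Then
$$p_k/p_{k+1}^2\le|p_k\tau-q_k|\le3\sqrt y,\qquad |p_{k-1}\tau-q_{k-1}|\le3/p_k.$$
So $\tau'=\gamma_k^{-1}\tau$ satisfies $\im\tau'\ge\frac19$ and $|\tau'|\le3(p_{k+1}/p_k)^2=O(k^4)$. By \eqref{weight},
$$f(\tau)=(p_k\tau'\pm p_{k-1})^{-\kappa}\,\big\langle u_0,\gamma'_k\,\mathrm{pr}(\gamma''_k[\Omega_{\tau'}])\big\rangle.$$
We have $|p_k\tau'\pm p_{k-1}|\ge p_k/9$. Hence \eqref{vector} and Lemma~\ref{estimates}(i) give
$$\log|f(\tau)|\le c\,\ell(\log p_k)+O(\log k).$$
Since $k=O(\log p_k)$ and $p_k\le1/y$, this proves $G(\theta)\le c$.
\end{proof}

\subsection{Boundary growth of the modular form}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\tau_t=x_t+iy_t$ be hyperbolic Brownian motion, that is, $d\tau_t=y_t\,db_t$ for a standard planar Brownian motion $b_t$. Its law is invariant under isometries, it is a time change of planar Brownian motion stopped on $\R$, and $\log(1/y_t)\sim t/2$ almost surely. For a holomorphic function $h\ne0$ on $\H$, put $\mathcal E_h(\tau)=|\im\tau\cdot h'(\tau)/h(\tau)|^2$. This does not change when $h$ is scaled, and $\mathcal E_{h\circ\gamma}=\mathcal E_h\circ\gamma$.

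Start the motion at any point where $f\ne0$. Almost surely it never meets a zero of $f$. Thus $\log|f(\tau_t)|$ is a continuous local martingale with quadratic variation
$$\Sigma_t=\int_0^t\mathcal E_f(\tau_s)\,ds.$$

\emph{Step 1: $\Sigma_t$ grows at least linearly.} Consider the functions $(c\tau+d)^{-\kappa}f_\xi(\tau)$, with $\|\xi\|=1$ and $(c,d)$ a real unit vector. They form a compact family $\mathcal F$, and by Lemma~\ref{notpoly} none of them is constant. Fix a closed disc $D\subset\H$. The expectation
$$\mathbb E_\tau\int_0^1\min(1,\mathcal E_h(\tau_s))\,ds$$
is positive for every $h\in\mathcal F$ and every starting point $\tau\in D$. It is continuous in $(h,\tau)$ by bounded convergence, the motion from $\tau$ being an affine image of the motion from $i$. So it is at least some $c_1>0$.

By \eqref{fweight}, $f\circ\gamma$ is a nonzero multiple of an element of $\mathcal F$ for every $\gamma\in\Gamma$. Put $X_j=\int_j^{j+1}\min(1,\mathcal E_f(\tau_s))\,ds$. By the Markov property, the conditional expectation of $X_j$ given the path up to time $j$ is at least $c_1$ whenever $\tau_j\in\Gamma D$. The strong law for bounded martingale differences gives, almost surely,
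$$\Sigma_m\ge c_1\,\#\{j<m:\tau_j\in\Gamma D\}-o(m).$$
The image of the chain $(\tau_j)$ in $\Gamma\backslash\H$ has a positive transition density and preserves the area, which is finite. By the ergodic theorem, it visits the image of $D$ with a fixed positive frequency. Hence $\liminf\Sigma_t/t\ge c_0$ almost surely, with $c_0>0$ independent of the starting point.

\emph{Step 2: the iterated logarithm.} By the Dambis--Dubins--Schwarz theorem, $\log|f(\tau_t)|$ is a real Brownian motion evaluated at time $\Sigma_t$. By the law of the iterated logarithm, $\limsup\log|f(\tau_t)|/\ell(\Sigma_t)=\sqrt2$; see \cite[Sections II.1 and V.1]{RY}. Therefore, almost surely,
\begin{equation}\label{LIL}
\limsup_{t\to\infty}\frac{\log|f(\tau_t)|}{\ell(\log(1/y_t))}\ge c_*,\qquad\text{where }c_*=2\sqrt{c_0}.
\end{equation}

\emph{Step 3: from paths to cones.} Suppose that $G<c_*$ on a set of positive measure. Then there are $c<c_*$, $\epsilon>0$ and a compact set $A\subset\R$, of positive measure and of diameter less than $\epsilon$, such that $\log|f(x+iy)|\le c\,\ell(\log(1/y))$ on
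$$\mathcal D=\{x+iy:\ \operatorname{dist}(x,A)<y<\epsilon\}.$$
This is a Jordan domain with rectifiable boundary. By the theorem of F.~and M.~Riesz \cite[Section VI.1]{GM}, harmonic measure and length have the same null sets on $\partial\mathcal D$. So a planar Brownian motion started in $\mathcal D$ first leaves $\mathcal D$ at a point of $A$ with positive probability. On this event the hyperbolic motion stays in $\mathcal D$ forever, which contradicts \eqref{LIL}.
\end{proof}

\subsection{The growth exponent}

Apply Lemma~\ref{zeroone} with $\Psi(x)=x^a$ for all rational $a>0$. It shows that the upper limit of $\log|\sigma_g(q_k/p_k)|/\log p_k$ along the odd convergents is almost everywhere equal to a constant $\varrho_g$. Theorem A and Lemma~\ref{statesum} give $2g-2\le\varrho_g\le3g-3$. Our argument only bounds the signature from below, and it leaves the following open.

\begin{Question}\label{question}
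Is $\varrho_g=2g-2$ for every $g\ge3$?
\end{Question}

\end{document}
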